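# The exact trapezoidal shape of the Alexander polynomial of a plane MOY graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Wu proved that the coefficients of the Alexander polynomial of a plane MOY graph are unimodal. We prove that they are trapezoidal in Fox's strict sense, and we determine every equality between consecutive coefficients by a formula in terms of Seifert circles. We extend the polynomial and its trapezoidal property to all non-even Eulerian digraphs, planar or not. We also answer a question of Liao and Wu negatively: for infinitely many alternating knots $K$, the polynomial $\Delta_K(-t)$ is not the Alexander polynomial of any plane MOY graph.

## 1. Introduction

A *plane MOY graph* is a directed graph $G=(V,E)$ embedded in $S^2$, with a positive integer colour $c(e)$ on each edge. At each vertex, the entering edges are consecutive in the cyclic order and have the same total colour as the leaving edges. We assume that $G$ is connected and has at least two vertices. Edges of colour $0$ may be allowed and then deleted; see Section 3.

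Bao and Wu [1] defined an Alexander polynomial for such graphs. Write
$$\Delta_G(t)\doteq a_0+a_1t+\dots+a_Dt^D,\qquad a_0a_D\ne0,$$
where $\doteq$ means equality up to a power of $t$. The sequence is *trapezoidal* if $a_k=a_{D-k}$ for all $k$ and, for some $0\le m\le\lfloor D/2\rfloor$,
$$0<a_0<a_1<\dots<a_m=a_{m+1}=\dots=a_{D-m}>\dots>a_D. \tag{1}$$
Fox [3] conjectured that $\pm\Delta_K(-t)$ has this shape for every alternating knot $K$.

### Previous results

Bao and Wu proved that the $a_k$ are nonnegative [1] and that their sum is a weighted count of spanning trees [2]. Liao and Wu [7] proved that the $a_k$ are positive and unimodal. To my knowledge, this is the best previous result on their shape.

Their theorem is sometimes quoted as the trapezoidal property, for example in [9], but it gives only weak inequalities. Its proof writes $\Delta_G$ as a sum of concentric trapezoidal sequences. Such a sum need not be trapezoidal, as $(1,1,1,1,1)+(0,0,1,0,0)$ shows.

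Hafner, Mészáros and Vidinas [6] proved log-concavity for special alternating links. Gao and Yuan [4, 5] proved trapezoidality and then log-concavity for flat arrangement polynomials, which include the Murasugi–Stoimenow polynomial of an Eulerian digraph. That is a different polynomial: it counts all spanning trees, whereas $\Delta_G$ counts arborescences.

### New results

Replace each edge of colour $c$ by $c$ parallel edges. At each vertex, join the $i$-th entering edge from the left to the $i$-th leaving edge from the left. The resulting closed curves are the *Seifert circles* of $G$. Let $s$ be their number. Let $\mu(u,v)$ be the number of circles through both $u$ and $v$, and put $\mu=\max_{u\ne v}\mu(u,v)$.

**Theorem A.** *The Alexander polynomial of every plane MOY graph is trapezoidal. More precisely, (1) holds with*
$$D=\sum_{e\in E}c(e)-|V|+1-s,\qquad m=\min\{\lfloor D/2\rfloor,\;D+1-\mu\}.$$

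Thus the largest coefficient occurs more than twice if and only if two vertices lie on at least $D/2+2$ common Seifert circles. It then occurs exactly $2\mu-D-1$ times.

The trapezoidal property does not depend on planarity. Our digraphs may have loops and parallel edges, and paths and cycles are simple. A digraph is *Eulerian* if it is connected and each in-degree equals the corresponding out-degree.

A *signing* is a set $\tau\subseteq E$. Its edges are called *odd*, and the others *even*. It is *admissible* if every directed cycle contains an odd number of odd edges. A digraph with an admissible signing is *non-even* [10]; these digraphs correspond to Pfaffian bipartite graphs [8]. A nonplanar Eulerian example has vertex set $\mathbb Z/7$ and edges $i\to i+1$ and $i\to i+3$, all odd.

Let $\ell_v(\tau)$ be the number of even edges entering $v$, and put
$$[k]=\frac{t^{k/2}-t^{-k/2}}{t^{1/2}-t^{-1/2}}.$$

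**Theorem B.** *Let $G$ be a non-even Eulerian digraph and $r$ a vertex. Then*
$$A_G(t)=\sum_{\tau\text{ admissible}}\ \prod_{v\ne r}[\ell_v(\tau)]$$
*is independent of $r$ and has trapezoidal coefficients. A plane MOY graph, with colours replaced by parallel edges, is non-even and satisfies $\Delta_G\doteq A_G$.*

In particular, $\Delta_G$ depends only on the abstract coloured digraph.

Liao and Wu [7, Section 6] asked whether one can construct, from any alternating knot $K$, a plane MOY graph with $\Delta_G(t)\doteq\Delta_K(-t)$. By Theorem A, this would prove Fox's conjecture in full. However, it is impossible.

**Theorem C.** *For $j\ge6$, let $K_j$ be the alternating knot obtained by closing the braid $\sigma_1^{2j+1}\sigma_2^{-2j}\sigma_1^{2j}\sigma_2^{-2j-1}$. No non-even Eulerian digraph satisfies $A_G(t)\doteq\pm\Delta_{K_j}(-t)$. In particular, no plane MOY graph has this Alexander polynomial.*

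We do not prove that $\Delta_G$ is log-concave; Section 7 comments on that question.

## 2. Non-even Eulerian digraphs

Let $G$ be a non-even Eulerian digraph with $n+1$ vertices and root $r$. Put $\rho=|E|-n$. Since $G$ is Eulerian, it is strongly connected. An *arborescence* is a spanning tree directed away from $r$.

### 2.1. Rooted signings

*Switching* a signing at $S\subseteq V$ changes the parity of every edge between $S$ and its complement. This preserves admissibility.

Any two admissible signings differ by a switching. Indeed, every closed directed walk meets their symmetric difference an even number of times. So the parity with which a directed walk from $r$ to $v$ meets it depends only on $v$, and we take $S$ to be the set where this parity is odd. It follows that there are $2^n$ admissible signings, and that each spanning tree consists of even edges in exactly one of them.

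Call an admissible signing *rooted*, or *$r$-rooted*, if $\ell_v>0$ for all $v\ne r$. Only rooted signings contribute to $A_G$. The even edges contain no directed cycle. Hence in a rooted signing $\ell_r=0$, and any choice of one even edge entering each $v\ne r$ is an arborescence. Thus $A_G(1)$ counts arborescences.

For a rooted signing put
$$\lambda_v=\ell_v-1\quad(v\ne r),\qquad W(\tau)=\sum_{v\ne r}\lambda_v=\rho-|\tau|.$$
Every cut of $G$ has even size, so all the $W(\tau)$ have the same parity. Let $D$ be their maximum and put $\beta(\tau)=(D-W(\tau))/2$. Then
$$\sum_{k=0}^Da_kt^k:=t^{D/2}A_G(t)=\sum_{\tau\text{ rooted}}t^{\beta(\tau)}\prod_{v\ne r}(1+t+\dots+t^{\lambda_v}). \tag{2}$$

### 2.2. Independence of the root

Consider the functions $\eta:E\to\mathbb Z_{\ge0}$ for which $\{e:\eta(e)\text{ is odd}\}$ is admissible. Call $\eta$ and $\eta'$ equivalent if
$$\eta'(e)=\eta(e)+\pi(\operatorname{tail}e)-\pi(\operatorname{head}e)$$
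for some $\pi:V\to\mathbb Z$. Since $G$ is Eulerian, $|\eta|=\sum_e\eta(e)$ is constant on equivalence classes.

The next lemma is a half-integral analogue of Tóthmérész's Ehrhart-theoretic proof of root independence for greedoid polynomials [11].

**Lemma 1.** *We have*
$$\sum_{\text{classes }\eta}t^{|\eta|/2}=\frac{t^{\rho/2}A_G(t)}{(1-t)^\rho}.$$
*In particular, $A_G$ is independent of $r$.*

*Proof.* Call $\eta$ reduced if every vertex is reachable from $r$ along edges with $\eta=0$. Taking $\pi(v)$ to be the $\eta$-distance from $r$ to $v$ gives a reduced representative of each class. It is unique, because a potential with $\pi(r)=0$ changes the distance to $v$ by $-\pi(v)$.

Fix the admissible signing $\tau$ of $\eta$. Since the even edges contain no directed cycle, $\eta$ is reduced exactly when each $v\ne r$ has an entering edge with $\eta=0$. This forces $\tau$ to be rooted. Each odd edge then contributes $t^{1/2}/(1-t)$. The even edges entering $v$ together contribute $(1-t^{\ell_v})/(1-t)^{\ell_v}$. The product of these factors is $t^{\rho/2}(1-t)^{-\rho}\prod_{v\ne r}[\ell_v]$. ∎

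### 2.3. The trapezoidal property

If $n=0$ then $A_G=1$, so assume $n\ge1$. We use the Clebsch–Gordan rule
$$[i+1][j+1]=[\,|i-j|+1\,]+[\,|i-j|+3\,]+\dots+[i+j+1]. \tag{3}$$

**Lemma 2.** *Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be integers with sum $W$. Then $\prod_i[\lambda_i+1]$ is a positive combination of exactly those $[j+1]$ for which $j\equiv W\pmod2$ and $\max(0,2\lambda_1-W)\le j\le W$.*

*Proof.* We use induction on $n$. Multiplication by a further factor $[\lambda+1]$, with $1\le\lambda\le\lambda_1$, replaces $j$ by the progression $|j-\lambda|,\dots,j+\lambda$ of step $2$. The progressions for $j$ and $j+2$ overlap, so their union is a progression ending at $W+\lambda$. It starts at $2\lambda_1-W-\lambda$ if this number is nonnegative. Otherwise one of $\lambda,\lambda-1$ is an allowed value of $j$, and the union starts at $0$ or $1$. ∎

For a rooted signing and a vertex $v\ne r$, define
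$$\psi_v(\tau)=\beta(\tau)+\sum_{y\ne r,v}\lambda_y=D-\beta(\tau)-\lambda_v,\qquad \psi(\tau)=\min_{v\ne r}\psi_v(\tau).$$
Put $a_{-1}=0$. For $0\le k\le D/2$, the difference $a_k-a_{k-1}$ is the coefficient of $[D-2k+1]$ in $A_G$. By Lemma 2 it is nonnegative, and
$$a_k>a_{k-1}\iff\beta(\tau)\le k\le\psi(\tau)\text{ for some rooted }\tau. \tag{4}$$
The next lemma shows that these intervals leave no gaps.

**Lemma 3.** *Let $T,T'$ be arborescences differing in one edge, and let $\tau,\tau'$ be the admissible signings in which they are even. Then $\beta(\tau')\le\psi(\tau)+1$.*

*Proof.* We may assume $\tau\ne\tau'$. Write $T'=T-e+e'$, where $e$ and $e'$ enter $x$. Let $S$ consist of $x$ and its descendants in $T$. The only edge of $T$ crossing the cut at $S$ is $e$, and the only such edge of $T'$ is $e'$. Therefore $\tau'$ is obtained by switching $\tau$ at $S$.

Equally many edges, say $q$, enter and leave $S$. Let $q_{\rm in}$ and $q_{\rm out}$ count those that are even in $\tau$. Then
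$$\beta(\tau')-\beta(\tau)=\tfrac12(|\tau'|-|\tau|)=q_{\rm in}+q_{\rm out}-q\le\min(q_{\rm in},q_{\rm out}).$$

Fix $v\ne r$. There are exactly $\sum_{y\ne r,v}\lambda_y(\tau)$ even edges outside $T$ whose head is not $v$. If $v\in S$, they include all even edges leaving $S$. If $v\notin S$, they include all even edges entering $S$ except $e$. In either case $\beta(\tau')\le\psi_v(\tau)+1$. ∎

Any two arborescences $T,T'$ are connected by single-edge changes. To see this, take a vertex whose entering edges in $T$ and $T'$ differ and which is closest to $r$ in $T'$. Replacing its edge in $T$ by its edge in $T'$ gives an arborescence closer to $T'$.

Apply Lemma 3 in both directions along such changes. It shows that the union of the integer intervals $\{\beta(\tau),\dots,\psi(\tau)\}$ is an interval. This interval contains $0$. By (4), the coefficients of $A_G$ satisfy (1), and for every choice of root
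$$m=\min\Big\{\lfloor D/2\rfloor,\ \max_{\tau\text{ rooted}}\psi(\tau)\Big\}. \tag{5}$$

## 3. The Alexander polynomial

We recall the state sum from [2] and [7, Section 2]. Let $L(e)$ and $R(e)$ be the faces to the left and right of $e$. Choose a base edge of positive colour, with head $r$, and mark its two adjacent faces.

A *state* is a bijection from the edges to the set of vertices and unmarked faces. It sends each $e$ to its head, to $L(e)$, or to $R(e)$. These choices have weights $[c(e)]$, $t^{-c(e)/2}$ and $t^{c(e)/2}$, respectively. The base edge must go to $r$ and has a fixed monomial weight instead. The polynomial $\Delta_G$ is the sum over states of the products of the weights.

We use the following known fact ([2]; see also [7, Section 4]). *The non-base edges sent to vertices form an arborescence rooted at $r$, and each such arborescence arises from exactly one state.*

Since the colouring is balanced, the faces have integer *heights* with $h(R(e))-h(L(e))=c(e)$. Let $h(e)$ be the average of these two heights. An edge sent to a face $F$ has weight $t^{h(F)-h(e)}$, and each unmarked face is used once. Hence
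$$\Delta_G(t)\doteq\sum_T\prod_{e\in T}t^{h(e)}[c(e)], \tag{6}$$
where $T$ runs over arborescences. This is the spanning tree model of [7].

The right side of (6) is unchanged when an edge of colour $c$ is replaced by $c$ parallel edges of colour $1$. This includes deleting an edge of colour $0$; if the deletion disconnects $G$, the sum is zero. **From now on, all colours are $1$.**

Let $e_{v,1},\dots,e_{v,d_v}$ be the edges entering $v$, from left to right. Let $F_{v,i-1}$ and $F_{v,i}$ be the faces to the left and right of $e_{v,i}$. In the free abelian group on the faces, put
$$\Theta=\sum_{v\in V}\sum_{i=0}^{d_v}F_{v,i}-\sum_FF.$$

**Proposition 4.** *The digraph $G$ is non-even, and $\Delta_G\doteq A_G$. In every $r$-rooted signing, the even edges entering $v\ne r$ form an interval $e_{v,p_v},\dots,e_{v,q_v}$, and*
$$\sum_{v\ne r}\big(F_{v,p_v-1}+F_{v,q_v}\big)=\Theta. \tag{7}$$

That such plane digraphs are non-even is known [8]. The boxes in the proof are the maximal rectangles of Liao and Wu.

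*Proof.* Record a state at $v$ by a word in $L,N,R$, where $N$ marks the edge sent to $v$. The subword $RL$ cannot occur, since it would use a face twice. So the word is
$$L^{p-1}R^{x-p}\,N\,L^{q-x}R^{d_v-q}\qquad(1\le p\le x\le q\le d_v).$$
It uses every $F_{v,i}$ except $F_{v,p-1}$ and $F_{v,q}$. At the root, the marked faces force $p=x=q$, and they are the two omitted faces. Therefore the bijectivity of a state is exactly condition (7), which does not involve the $x_v$.

Call a solution $(p_v,q_v)_{v\ne r}$ of (7) a *box*. Up to the base edge factor, its states have total weight
$$\prod_{v\ne r}t^{(d_v+1-p_v-q_v)/2}\,[q_v-p_v+1].$$
Applying $h$ to (7) shows that $\sum_v(p_v+q_v)$ is the same for all boxes. Thus
$$\Delta_G\doteq\sum_{\text{boxes}}\ \prod_{v\ne r}[q_v-p_v+1].$$

Associate a signing to each box by declaring $e_{v,i}$ even exactly when $v\ne r$ and $p_v\le i\le q_v$. By (7),
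$$\sum_{e\text{ even}}\big(R(e)-L(e)\big)\equiv\Theta\pmod2.$$
The right side depends on neither the box nor the base edge. So any two of these signings, even for different base edges, differ by a mod $2$ cycle of the dual graph. That is, they differ by a switching.

Given a directed cycle $Z$, put the base edge on $Z$ and extend the rest of $Z$ to an arborescence. In the signing of the corresponding box, $Z$ has exactly one odd edge. Hence all box signings are admissible.

Box signings are rooted, and distinct boxes give distinct signings. Conversely, a rooted signing makes some arborescence even, so it equals the signing of that arborescence's box. ∎

This completes the proof of Theorem B.

## 4. The degree and the upper bound for $m$

### 4.1. The Seifert tree

Height is constant along a Seifert circle. Each circle therefore visits a vertex at most once and is a directed cycle of $G$.

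Draw the circles as disjoint curves. Draw each vertex $y$ as a short transverse segment running from its first circle to its last. The $d_y-1$ pieces between consecutive circles are the *rungs* of $y$. Each rung has two *incoming edges*, namely the edges entering $y$ at its ends.

A *region* is a component of the complement of the circles. All faces in a region have the same height. The *Seifert tree* $\mathcal R$ has a node for each region and an edge for each circle. Extend $h$ linearly over $\mathcal R$, and identify each circle with the midpoint of its edge.

The segment of $y$ determines an arc $J_y\subset\mathcal R$, possibly a point, along which $h$ is strictly monotone. This arc contains a circle exactly when $y$ lies on that circle. It contains a region exactly when $y$ has a rung there. In particular, a vertex has at most one rung in each region, and the circles through two given vertices are consecutive along a monotone arc.

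For a region $U$, let $\Gamma_U$ be the graph whose nodes are the circles bounding $U$ and whose edges are the rungs in $U$. A walk in $G$ can pass between branches of $\mathcal R-U$ only at a vertex with a rung in $U$. So $\Gamma_U$ is connected.

Let $b(U)$ be the cycle rank of $\Gamma_U$. There are $|E|-n-1$ rungs and $s+1$ regions, and each circle bounds two regions. Hence
$$\sum_Ub(U)=|E|-n-s. \tag{8}$$

### 4.2. The degree

For a digraph $H$ with half-integer edge heights and an integer $k$, let $H_{<k}$ and $H_{>k}$ be the spanning subgraphs formed by the edges below and above $k$. Write $\operatorname{rk}$ for the number of vertices minus the number of components, and put $h(T)=\sum_{e\in T}h(e)$.

**Lemma 5.** *Suppose $H$ is connected and the edges of each height form an edge-disjoint union of directed cycles. Then, over arborescences with any fixed root,*
$$\max_Th(T)-\min_Th(T)=\sum_{k\in\mathbb Z}\big(\operatorname{rk}H_{<k}+\operatorname{rk}H_{>k}-\operatorname{rk}H\big).$$

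*Proof.* For arborescences $T,T'$ we have
$$h(T)-h(T')=\sum_k\big(|T_{>k}|+|T'_{<k}|-\operatorname{rk}H\big),$$
where the bars count edges. This gives the inequality $\le$.

Now grow $T'$ from the root as in Prim's algorithm, always adding a lowest edge from a reached vertex to an unreached one. Each component of $H_{<k}$ is strongly connected. Once one of its vertices is reached, only edges below $k$ are added until the whole component is reached. Thus $|T'_{<k}|=\operatorname{rk}H_{<k}$ for all $k$. Using highest edges gives a $T$ with $|T_{>k}|=\operatorname{rk}H_{>k}$ for all $k$. ∎

**Lemma 6.** *We have $D=|E|-n-s=\sum_Ub(U)$. For every rooted signing,*
$$\beta(\tau)=\sum_C\frac{|\tau\cap C|-1}{2},$$
*where $C$ runs over the Seifert circles.*

*Proof.* Every circle contains an odd edge, so $D\le|E|-n-s$.

By (6), $D$ is the sum in Lemma 5 for $H=G$. Its $k$-th term is the cycle rank of the following connected bipartite graph. The nodes are the components of $G_{<k}$ and of $G_{>k}$, and each vertex of $G$ gives an edge joining the two components containing it. The disjoint union of the $\Gamma_U$ with $h(U)=k$ maps to this graph injectively on edges. So the $k$-th term is at least $\sum_{h(U)=k}b(U)$.

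Now (8) gives the formula for $D$. It follows that $\beta(\tau)=(|\tau|-s)/2$. ∎

### 4.3. The upper bound

Given distinct vertices $u,v$, call a circle *common* if it passes through both.

**Lemma 7.** *Every $u$-rooted signing satisfies $\psi_v(\tau)\le D+1-\mu(u,v)$. Equality holds exactly when both of the following hold.*

* **(E1)** *Each non-common circle has exactly one odd edge. If the circle passes through $v$, this is its edge entering $v$.*
* **(E2)** *Each common circle either has exactly one odd edge, or has exactly three, including those entering $u$ and $v$.*

*Proof.* The inequality says that $\beta+\ell_v\ge\mu(u,v)$. By Lemma 6, a circle $C$ contributes $(|\tau\cap C|-1)/2$ to the left side, plus $1$ if it has an even edge entering $v$.

On a common circle, the edge entering $u$ is odd. If the edge entering $v$ is also odd, the circle has at least three odd edges. So each common circle contributes at least $1$. Equality means that common circles contribute exactly $1$ and the others contribute $0$. ∎

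By (5) and Lemma 7,
$$m\le\min\{\lfloor D/2\rfloor,\ D+1-\mu\}.$$

## 5. The exact length of the plateau

To finish the proof of Theorem A, we assume $D\ge2m+2$ and prove that $m\ge D+1-\mu$. We use induction on $|E|$. By (5),
$$\psi(\tau)\le m\quad\text{for every root and every rooted signing }\tau. \tag{9}$$
We will find $u,v$ and a signing that attains equality in Lemma 7. We then show that only $v$ can satisfy $\psi_v(\tau)\le m$ for this signing.

### Step 1. We may assume that no $\Gamma_U$ has a bridge

Suppose a rung of $y$ is a bridge of $\Gamma_U$. It divides the branches of $\mathcal R-U$ into two classes. The circles in these classes form connected plane MOY graphs $G_1,G_2$ that meet only in $y$. Taking $y$ as root gives $A_G=A_{G_1}A_{G_2}$.

If one factor has a single vertex, its polynomial is $1$ and induction applies. Otherwise let $D_i,m_i,\mu_i$ be the parameters of $G_i$. Then $D=D_1+D_2$. By Theorem B, $A_{G_i}$ is a positive combination of the $[j_i+1]$ with
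$$j_i=D_i-2m_i,\ D_i-2m_i+2,\ \dots,\ D_i.$$
By (3), $D-2m=\min|j_1-j_2|$. Since this is at least $2$, one progression lies entirely above the other. After relabelling, $D-2m=D_1-2m_1-D_2$. Hence $D_1\ge2m_1+2$, and induction gives
$$m=m_1+D_2\ge D+1-\mu_1\ge D+1-\mu.$$

So assume that no $\Gamma_U$ has a bridge. Every region containing a rung then has $b(U)\ge1$, with equality exactly when $\Gamma_U$ is a cycle. Call $U$ *thin* in that case.

### Step 2. Choosing $u$ and $v$

For any root there is a rooted signing with $\beta=0$. By (9), some non-root vertex $y$ has $\lambda_y\ge D-m$. Applying this again with $y$ as root, we obtain distinct vertices $u,v$ with
$$d_u-1\ge D-m,\qquad d_v-1\ge D-m. \tag{10}$$

Together $u$ and $v$ have at least $2(D-m)\ge D+2$ rungs. A region $U$ contains at most $b(U)$ of them, unless it is thin and contains a rung of each. Since $\sum_Ub(U)=D$, there are two thin regions $U_1,U_2\in J_u\cap J_v$. Normalize heights so that $0=h(U_1)<h(U_2)$. All circles on the path from $U_1$ to $U_2$ in $\mathcal R$ are common.

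Say that $z\in\{u,v\}$ *continues upward* if it lies on a circle higher than every common circle. Define *continues downward* similarly. By exchanging names if necessary, we arrange that
$$\text{if }v\text{ continues in both directions, then so does }u. \tag{11}$$
From now on, the root is $u$.

### Step 3. Cutting the graph at $u$ and $v$

Let $G^-$ be the union of the circles outside the branch of $\mathcal R-U_1$ containing $U_2$. Let $G^+$ be the union of the circles outside the branch of $\mathcal R-U_2$ containing $U_1$. Let $G^0$ be the union of the remaining circles.

Let $C_i$ be the circle of $G^0$ bounding $U_i$. Since $U_i$ is thin, the only rungs in $U_i$ that meet $C_i$ are those of $u$ and $v$. Thus $G^-,G^0,G^+$ meet pairwise only in $u,v$.

The graph $G^0$ lies in the closed annulus between $C_1$ and $C_2$. The segments of $u$ and $v$ cut this annulus into two discs. If $C_1=C_2$, they cut this circle into two arcs instead. All circles cross a given vertex segment in the same direction. Hence $G^0=G'\cup G''$, where the two parts meet only in $u,v$, no edge of $G'$ leaves $v$, and no edge of $G''$ leaves $u$.

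Let $e^*\in G'$ be the edge of $C_1$ entering $v$. Let $Q\subset G''$ be the arc of $C_1$ from $v$ to $u$. A directed path from $u$ to $v$ lies in $G^-$, $G'$ or $G^+$, so it forms a directed cycle with $Q$. A rooted signing has such a path consisting of even edges. Therefore, in every rooted signing, $Q$ has odd parity and all directed paths from $u$ to $v$ have even parity.

By a *forest* we mean a choice of one entering edge at each vertex other than $u,v$, with no directed cycle. Forests are the arborescences of the digraph $G/uv$ obtained by identifying $u$ and $v$. Their parts in $G^-,G^0,G^+$ can be chosen independently. We need two facts.

**(a)** *The edge $e^*$ is even in every rooted signing, and every forest is even in some rooted signing.*

Following a forest $\Phi$ backward from the tail of $e^*$, we stay in $G'$ and end at $u$. So $\Phi+e^*$ is an arborescence, which proves the second assertion. For the first, take $\Phi$ even in the given signing. The path from $u$ to $v$ in $\Phi+e^*$ has even parity, so $e^*$ is even.

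**(b)** *If $\tau,\tau'$ are rooted, then the signing equal to $\tau'$ on $G^+$ and to $\tau$ elsewhere is rooted. The same holds for $G^-$.*

The two signings differ by switching at a set $S$ with $u\notin S$. Since $Q$ has the same parity in both, $v\notin S$. Switching only at $S\cap V(G^+)$ gives the required signing, which is therefore admissible. Each vertex other than $u,v$ has all its edges in one part, and $v$ keeps the even edge $e^*$. So the signing is rooted.

### Step 4. Equality is attained in Lemma 7

We fold the height function at $U_1$. Put $\tilde h=-h$ on the edges of $G^-$ and on the faces lying on the same side of $C_1$ as $U_1$. Put $\tilde h=h$ elsewhere.

For a rooted signing $\tau$, let $M(\tau)$ and $N(\tau)$ be the largest and smallest values of $\tilde h$ on forests of even edges. Then
$$M(\tau)-N(\tau)=\sum_{y\ne u,v}\lambda_y.$$

Apply $\tilde h$ to (7). At a vertex $y\ne u,v$, we have $\tilde h=\pm h$ with a single sign on all incident edges and faces, because $h(U_1)=0$. So $y$ contributes $\tilde h(e_{y,p_y})+\tilde h(e_{y,q_y})$.

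At $v$, the interval of even edges contains $e^*$. Its two bounding faces are therefore on opposite sides of $C_1$, and they contribute $h(F_{v,q_v})-h(F_{v,p_v-1})=\ell_v$. Thus
$$\ell_v+M(\tau)+N(\tau)=\tilde h(\Theta).$$
It follows that $W(\tau)=\tilde h(\Theta)-1-2N(\tau)$. Let $N_0$ be the minimum of $\tilde h$ over all forests. By (a),
$$\beta(\tau)=N(\tau)-N_0,\qquad\psi_v(\tau)=M(\tau)-N_0.$$
Using (a) again, and then the independence of the parts of a forest, we get
$$\max_\tau\psi_v(\tau)=\max_\Phi\tilde h(\Phi)-\min_\Phi\tilde h(\Phi)=\max_\Phi h(\Phi)-\min_\Phi h(\Phi). \tag{12}$$

We evaluate the last expression by applying Lemma 5 to $G/uv$ and comparing with $G$. Identifying $u$ and $v$ lowers the rank of a spanning subgraph by one if they are connected in it, and otherwise preserves the rank. So the $k$-th term of Lemma 5 drops by at most one. It drops only if $u,v$ are connected in both $G_{<k}$ and $G_{>k}$.

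A walk from $u$ to $v$ in $G_{<k}$ gives a path in $\mathcal R$ from $J_u$ to $J_v$ that stays below $k$, since every $J_y$ is monotone. In a tree, a path joining two intersecting subtrees meets their intersection. So if the $k$-th term drops, $J_u\cap J_v$ has points both below and above $k$. It then contains common circles of heights $k\pm\frac12$. There are only $\mu(u,v)-1$ such integers $k$.

Thus (12) is at least $D+1-\mu(u,v)$. By Lemma 7, some rooted signing $\tau$ satisfies (E1) and (E2).

We make one adjustment. If $v$ does not continue upward, use (b) to replace $\tau$ on $G^+$ by a rooted signing with $\beta=0$. Each circle of $G^+$ then has one odd edge. Every circle of $G^+$ through $v$ is common, so (E1) and (E2) still hold. If $v$ does not continue downward, do the same on $G^-$. Fix the resulting signing $\tau$.

### Step 5. Counting active rungs

Call a rung *active* if both its incoming edges are even. By Proposition 4, each $y\ne u$ has exactly $\lambda_y$ active rungs. The root has none.

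For $z\in\{u,v\}$, call a rung of $z$ *outer* unless it joins two common circles. The outer rungs of $z$ lie in $d_z-\mu(u,v)$ distinct regions, the *outer regions of $z$*. By (E1), an active rung in such a region belongs to neither $u$ nor $v$.

The two *end regions* are those immediately above the highest common circle and immediately below the lowest. Each is bounded by exactly one common circle. Any other outer region is bounded by none.

**Claim.** *An outer region $U$ of $u$ or $v$ contains an active rung, except possibly when it is an end region containing no rung of $u$.*

*Proof.* Let $\nu$ be the number of circles bounding $U$. There are at least $\nu$ rungs in $U$, and different rungs have different incoming edges.

Suppose first that each bounding circle has one odd edge. Some rung has two odd incoming edges: that of $u$ if there is one, and otherwise that of $v$, by (E1) and the excluded case. So at most $\nu-1$ rungs are inactive.

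Otherwise $U$ is an end region whose common circle has three odd edges. Then $v$ has a rung in $U$. If it did not, it would not continue in that direction, the common circle would lie in the corresponding $G^\pm$, and our adjustment would leave that circle with one odd edge.

The bounding circles now carry $\nu+2$ odd edges. Four of them are incoming edges of the rungs of $u$ and $v$. If all rungs were inactive, there would be exactly $\nu$ rungs, and every one of these odd edges would enter a rung in $U$. Then $\Gamma_U$ would be a cycle in which the common circle has degree at least three. This is impossible. ∎

### Step 6. Conclusion

Let $w\ne u,v$. We show that $\psi_w(\tau)>m$.

Rungs in upper outer regions belong to vertices of $G^+$, and rungs in lower outer regions belong to vertices of $G^-$. So $w$ has rungs in outer regions in at most one of the two directions.

Beyond an end region, $J_u$ and $J_v$, if both continue, enter different branches of $\mathcal R$ in the same direction of height. The monotone arc $J_w$ cannot meet both continuations. Hence there is a $z\in\{u,v\}$ such that $w$ has no rung in any outer region of $z$ other than possibly one end region.

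With at most one exception, every outer region of $z$ contains an active rung of a vertex other than $u,v,w$. For non-end regions this follows from the Claim. If $z$ continues in at most one direction, at most one region remains. If $z$ continues in both directions, then $u$ does too, by (11). The Claim then applies to both end regions, and $w$ has a rung in at most one of them.

Consequently
$$\sum_{y\ne u,v,w}\lambda_y\ge d_z-\mu(u,v)-1.$$
Equality in Lemma 7 gives $\beta+\lambda_v=\mu(u,v)-1$. Adding these and using (10),
$$\psi_w(\tau)\ge d_z-2\ge D-m-1\ge m+1.$$

By (9), we must therefore have $\psi_v(\tau)\le m$. Hence
$$m\ge D+1-\mu(u,v)\ge D+1-\mu.$$
This proves Theorem A. ∎

## 6. The question of Liao and Wu

**Proposition 8.** *Let $G$ be a non-even Eulerian digraph with $a_0=1$ and $a_1\ge1$. Then for all $k\ge0$,*
$$a_k\le2^{a_1-1}\binom{k+a_1-1}{k}.$$

*Proof.* We first remove cuts of size two. Such a cut consists of an edge $e:r\to x$ entering a set $S$ and an edge leaving $S$. Take $r$ as root.

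Since $e$ is the only directed path from $r$ to $x$, the directed cycles of $G$ correspond bijectively to those of the Eulerian digraph $G/e$. In a rooted signing, $e$ is even and all of $S$ is reachable from $x$ along even edges. Acyclicity gives $\ell_x=1$. So the rooted signings of $G$ correspond to those of $G/e$ and contribute the same products. Thus $A_{G/e}=A_G$, and we may assume that $G$ has no cut of size two.

By Lemma 1, there is a unique class $\eta_0$ minimizing $|\eta|$, and there are exactly $a_1+\rho$ classes with $|\eta|=|\eta_0|+2$. The functions $\eta_0+2\cdot\mathbf 1_e$, for $e\in E$, are pairwise inequivalent. Otherwise a nonconstant potential would change across only two edges, giving a cut of size two. Hence $a_1+\rho\ge|E|$, that is,
$$n\le a_1.$$

Also $n\ge1$, since $a_1\ge1$. A fixed non-loop edge entering $r$ is odd in every rooted signing, but in only half of the admissible signings. So (2) has at most $2^{n-1}$ terms. In each term, the coefficient of $t^k$ is at most that in $(1-t)^{-a_1}$. ∎

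**Proof of Theorem C.** Let $\nabla(z)$ be the Conway polynomial of the closure of $\sigma_1^{k_1}\sigma_2^{-k_2}\sigma_1^{k_3}\sigma_2^{-k_4}$, with all $k_l\ge0$. Put $\mathrm i=\sqrt{-1}$ and
$$f=\mathrm i^{-(k_1-k_2+k_3-k_4)}\,\nabla(\mathrm i\,[2]).$$
If the closure is a knot $K$, then $f\doteq\pm\Delta_K(-t)$. We claim that
$$f=[k_1+k_3][k_2+k_4]+[k_1][k_2][k_3][k_4]. \tag{13}$$

The skein relation gives $f(k+1)+f(k-1)=[2]f(k)$ in each variable separately. The right side of (13) satisfies the same recurrence, so it suffices to check $k_l\in\{0,1\}$.

If some $k_l=0$, the braid is conjugate to $\sigma_1^{k_1+k_3}\sigma_2^{-k_2-k_4}$. Its closure is a connected sum of two torus links. The torus link $T(2,k)$ has $\nabla(\mathrm i[2])=\mathrm i^{k-1}[k]$ for all $k\in\mathbb Z$, which gives (13). If all $k_l=1$, the closure is the figure-eight knot. It has $\nabla=1-z^2$, so $f=[2]^2+1$, as required.

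The braid defining $K_j$ is alternating and induces a $3$-cycle, so $K_j$ is an alternating knot. Normalize (13) to have constant term $1$. For $j\ge6$, it agrees through degree $12$ with
$$\frac1{(1-t)^2}+\frac t{(1-t)^4}.$$
Thus $a_0=1$, $a_1=3$, and $a_{12}=13+\binom{14}{3}=377$. Proposition 8 would require $a_{12}\le4\binom{14}{2}=364$. ∎

## 7. A remark on log-concavity

We leave open whether $\Delta_G$ is always log-concave. The following example shows that the stronger property of power concavity fails for every fixed exponent, already with four vertices.

Take a directed cycle $1\to2\to3\to4\to1$ of colour $j$. Along its sides, attach directed $2$-cycles of colour $M\ge2$, alternately inside and outside. With root $1$ there are two rooted signings. In one, the edges $x\to y$ with $x<y$ are even; the other is its switching at $\{3\}$. Hence
$$\Delta_G\doteq[2M+j]\big([M+j]^2+[M]^2\big).$$
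Through degree $j+1$, the coefficients are those of $(1+t^j)/(1-t)^3$. As $j\to\infty$,
$$a_j\sim j^2/2,\qquad a_{j+1}-a_j\sim j,\qquad a_{j+1}-2a_j+a_{j-1}=2.$$
For fixed $p>0$, Taylor expansion gives
$$a_{j+1}^p-2a_j^p+a_{j-1}^p=p\,a_j^{p-2}\big(pj^2+O(j)\big),$$
which is positive for large $j$. So no exponent $p>0$ makes $(a_k^p)$ concave for all these graphs.
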